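\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\GG}{{\cal G}}
\newcommand{\ins}{\operatorname{int}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On the size of the disks that certify hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Postle proved that if a class of graphs on surfaces has Cheeger constant $c$ on all disks up to a certain size, then it is hyperbolic with Cheeger constant $c+\eps$. We determine the least such size up to a constant factor for all $c\ge 1$ and $\eps>0$, and show that it equals $(3+o(1))\frac{c^3}{\eps}\log\frac{c}{\eps}$ as $c$ and $c/\eps$ tend to infinity.
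\end{abstract}

\section{Introduction}

{\bf Coloring and Finite Verification.} Many theorems on coloring graphs in surfaces rest on an isoperimetric property of critical graphs: the number of vertices inside a disk is at most linear in the number of vertices on its boundary. Postle and Thomas~\cite{PT} called the classes with this property hyperbolic and developed their theory. Examples include the graphs critical for $5$-choosability and the graphs of girth at least five critical for $3$-choosability.

Building on~\cite{Postle}, Dvo\v{r}\'ak and Postle~\cite{DP} showed that hyperbolicity can be certified by looking only at disks of bounded size. In particular, Thomassen's theorem that planar graphs are $5$-choosable~\cite{Thomassen} can in principle be proved by a finite inspection. In this paper, we determine how large the inspected disks have to be.

\vskip.1in

\noindent{\bf Hyperbolicity.} We follow the terminology of~\cite{DP}. Surfaces may have a boundary, which the graphs drawn in them meet only in vertices. Let $G$ and $F$ be graphs drawn in the same surface so that the drawings meet only in common vertices. A face $\Delta$ of $F$ is a \emph{$G$-disk} if it is homeomorphic to an open disk and its closure contains a vertex of $G$. We write $\partial_G\Delta$ for the number of visits of the facial walk of $\Delta$ to vertices of $G$, and we call $|V(G)\cap\Delta|+\partial_G\Delta$ the \emph{size} of $\Delta$.

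A class $\GG$ of graphs drawn in surfaces is \emph{hyperbolic with Cheeger constant $c$} if
\begin{equation}\label{eq-hyp}
|V(G)\cap\Delta|\le c(\partial_G\Delta-1)
\end{equation}
for all $G\in\GG$ and all $G$-disks $\Delta$. We add the words \emph{up to size $t$} if (\ref{eq-hyp}) is only required for $G$-disks of size at most $t$.

\begin{definition}
For $c,\eps>0$, let $T(c,\eps)$ be the least positive integer $t$ such that every class hyperbolic with Cheeger constant $c$ up to size $t$ is hyperbolic with Cheeger constant $c+\eps$.
\end{definition}

\noindent{\bf Earlier Results.} All logarithms are natural. The main theorem of~\cite{DP} states that
\begin{equation}\label{eq-dp}
T(c,\eps)\le\lceil 2b\log b\rceil,\quad\text{where } b=\frac{2(c+1)(c+1+\eps)(45c+45\eps+81)}{\eps}.
\end{equation}
This bound is asymptotic to $180\frac{c^3}{\eps}\log\frac{c^3}{\eps}$ for large $c$ and $c/\eps$, and it has order $c^2\log c$ for $\eps=c\ge1$. We are not aware of any later improvement, or of any published lower bound.

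In group theory, the local-to-global principle for linear isoperimetric inequalities is due to Gromov~\cite{Gromov}; see also Papasoglu~\cite{Pap1}. Ollivier~\cite{Oll1,Oll2} proved a version for van Kampen diagrams that loses only $\eps$ in the constant, with a threshold proportional to $\eps^{-2}$. For related separator theorems in Gromov hyperbolic planar graphs, see~\cite{KMLWW}.

\vskip.1in

\noindent{\bf Main Results.} We start with an explicit improvement of (\ref{eq-dp}).

\begin{theorem}\label{thm-explicit}
Let $c,\eps>0$ and $d=c+1+\eps$. Then
$$T(c,\eps)\le\frac{d^3}{\eps}\Bigl(12\log\frac{d}{\eps}+80\Bigr).$$
\end{theorem}

Thus for $c\ge 1$, disks of size $O(c^2)$ suffice if one is willing to lose a constant factor in the Cheeger constant. A matching construction determines the order of $T$.

\begin{theorem}\label{thm-order}
Fix $c_0>0$. Uniformly for all $c\ge c_0$ and all $\eps>0$,
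$$T(c,\eps)=\Theta\Bigl(c^2+\frac{c^3}{\eps}\log\Bigl(1+\frac{c}{\eps}\Bigr)\Bigr).$$
\end{theorem}

In particular, for each fixed $c>0$ the order $\eps^{-1}\log\eps^{-1}$ in (\ref{eq-dp}) is best possible, and no finite size suffices for $\eps=0$. Our last result identifies the leading constant.

\begin{theorem}\label{thm-sharp}
As $\min(c,c/\eps)\to\infty$,
$$T(c,\eps)=(3+o(1))\frac{c^3}{\eps}\log\frac{c}{\eps}.$$
\end{theorem}

The proof of Theorem~\ref{thm-explicit} shares with~\cite{DP,Oll1} the idea that hyperbolicity forces logarithmic depth, and hence short cuts. As in~\cite{DP}, we find the cuts using a breadth-first search forest in the manner of Lipton and Tarjan~\cite{LT}. However, we make only one cut, directly at the right scale.

For Theorem~\ref{thm-sharp}, it is too wasteful to use the same path for both sides of a cut. We instead use closed walks that are rewarded for the area they enclose. The resulting metric is a discrete, symmetrized form of Ma\~n\'e's action potential~\cite{Mane}, and we estimate it by an argument modelled on Besicovitch's inequality~\cite{Bes}, which Papasoglu~\cite{Pap2} used to bound Cheeger constants of surfaces. The constant $3$ is the number of such walks needed to cut a disk at a branching point. Accordingly, the extremal examples are built around a tree.

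\vskip.1in

\noindent{\bf Notation.} A \emph{triangulated disk} is a connected plane graph, with loops and parallel edges allowed, whose outer face is bounded by a cycle and whose other faces (the \emph{triangles}) have length three. We write $|W|$ for the length of a walk $W$. For a cycle $C$, let $\ins(C)$ be the number of vertices strictly inside $C$, and let the \emph{area} $a(C)$ be the number of triangles inside $C$. By Euler's formula,
\begin{equation}\label{eq-euler}
a(C)=2\ins(C)+|C|-2.
\end{equation}
The \emph{size} of $C$ is $\ins(C)+|C|$. The cycle $C$ is \emph{$c$-good} if $\ins(C)\le c(|C|-1)$. Such a cycle is not a loop, has size at most $(c+1)|C|$, and has area at most $(2c+1)|C|$. A triangulated disk is \emph{$c$-good} if all its cycles are $c$-good, and \emph{$(c,t)$-good} if all its cycles of size at most $t$ are $c$-good.

In each triangulated disk, fix an antisymmetric function $\omega$ on the directed edges that sums to $1$ counterclockwise around every triangle. (Send a unit of flow in the dual graph from each triangle to the outer face.) Let $\omega(W)$ be its sum along a walk $W$, so that $\omega(C)=a(C)$ for a counterclockwise cycle $C$. A closed walk $W$ decomposes into cycles and pairs of opposite edges. Hence
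\begin{equation}\label{eq-walk}
\text{if $a(C)\le q|C|$ for all cycles $C$ contained in $W$, then $\omega(W)\le q|W|$.}
\end{equation}

We use two standard facts about a loopless triangulated disk $H$ with outer cycle $K$ and a set $X\subseteq V(H)$. Both are seen by following the triangles along the border of a component of $H-X$.
\begin{itemize}
\item[(S1)] Let $A_1,B_1,A_2,B_2$ be consecutive subpaths of $K$ partitioning $V(K)$. If $X$ is disjoint from $A_1\cup A_2$ and separates $A_1$ from $A_2$, then $H[X]$ contains a path from $B_1$ to $B_2$.
\item[(S2)] If $X$ is disjoint from $K$ and separates a vertex $z\notin X$ from $K$, then $H[X]$ contains a cycle with $z$ inside.
\end{itemize}

\section{An explicit bound}

This section contains the proof of Theorem~\ref{thm-explicit}. We first pass to triangulated disks.

\begin{lemma}\label{lemma-red}
Let $t\ge 2(c+\eps)+2$. If every $(c,t)$-good triangulated disk is $(c+\eps)$-good, then $T(c,\eps)\le t$.
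\end{lemma}
\begin{proof}
Suppose that $G$ satisfies (\ref{eq-hyp}) up to size $t$, and let $\Delta$ be any $G$-disk. Cutting along the facial walk of $\Delta$ gives a graph $G_\Delta$ drawn in a closed disk, with $\partial_G\Delta$ vertices on the boundary. If $\partial_G\Delta<3$, add new boundary vertices to bring their number to three. Join consecutive boundary vertices along the boundary, and add edges until the graph is connected and all inner faces have length at most three. Then, as long as some inner face has length at most two, delete one of its edges not on the boundary. The result is a triangulated disk $H$.

A cycle $C$ of $H$ can be pushed slightly inwards off its edges, giving a closed curve that meets $G_\Delta$ only in vertices of $C$. If $\ins(C)>0$, this curve bounds a $G$-disk $\Lambda$ with $|V(G)\cap\Lambda|=\ins(C)$ and $\partial_G\Lambda\le|C|$. Hence $H$ is $(c,t)$-good, and therefore $(c+\eps)$-good. If $\partial_G\Delta\ge3$, the outer cycle of $H$ gives the required inequality for $\Delta$. Otherwise it gives $|V(G)\cap\Delta|\le2(c+\eps)$, so $\Delta$ has size at most $t$ and satisfies (\ref{eq-hyp}).
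\end{proof}

The next lemma cuts off a part of the boundary of roughly prescribed length. The length of the cut does not depend on the size of the whole disk.

\begin{lemma}\label{lemma-cut}
Let $c'>0$, $d=c'+1$ and $\ell\ge8d$. Let $H$ be a triangulated disk whose outer cycle $K$ has length greater than $\ell+1$ and whose other cycles are all $c'$-good. Then $K$ has a subpath $J$ with $\ell/2<|J|\le\ell$ whose ends are joined by a path $Q$, with no edges or internal vertices in $K$, such that
$$|Q|\le12d+2d\log\frac{\ell}{2d}.$$
\end{lemma}
\begin{proof}
The \emph{depth} of a vertex is its distance from $K$. For each vertex outside $K$, choose an edge to a vertex of smaller depth. These edges form a spanning forest $F$, each component of which contains exactly one vertex of $K$, its \emph{root}. An edge $e=uv$ whose ends have distinct roots $x$ and $y$ determines a path $P_e$ from $x$ to $y$ in $F+e$. If $J\ne e$ is a subpath of $K$ with ends $x$ and $y$, then $J\cup P_e$ is a cycle. Among all such pairs $(e,J)$ with $|J|>\ell/2$, choose one minimizing the area of this cycle. There is at least one candidate, namely $(e,K-e)$ for $e\in E(K)$. Let $H'$ be the triangulated disk bounded by $J\cup P_e$.

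Let $uvw$ be the triangle of $H'$ incident with $e$. The path of $F$ from $w$ to its root stays in $H'$, and so this root splits $J$ into two subpaths, possibly trivial. If $|J|>\ell$, then one of them is longer than $\ell/2$. Together with $uw$ or $wv$, it forms a pair whose cycle lies in $H'-e$, contradicting the minimality. Hence $|J|\le\ell$, and in particular $e\notin E(K)$.

We can assume that $u$ has depth $r$ and $v$ has depth $r$ or $r+1$. If $r=0$, take $Q=P_e$. Otherwise, for $0\le i\le r$, let $x_i$ and $y_i$ be the vertices of depth $i$ on the paths of $F$ from $u$ to $x$ and from $v$ to $y$. Let $Q_0=J$, and let $Q_r$ be the subpath of $P_e$ from $x_r$ to $y_r$, which has length at most two. For $0<i<r$, fact (S1) gives a path $Q_i$ in $H'$ from $x_i$ to $y_i$ all of whose vertices have depth $i$. Let $j$ be the least index with $|Q_j|\le4d$; then $j\ge1$. Let $Q$ consist of $x_0\ldots x_j$, $Q_j$ and $y_j\ldots y_0$. Since $|Q|\le 2j+4d$, it remains to show that
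\begin{equation}\label{eq-j}
j\le4d+d\log\frac{\ell}{2d}.
\end{equation}

For $0\le i<j$, the paths $Q_i$, $Q_j$, $x_i\ldots x_j$ and $y_i\ldots y_j$ form a cycle enclosing the internal vertices of the disjoint paths $Q_{i+1},\ldots,Q_{j-1}$. Thus
$$\sum_{i<m<j}(|Q_m|-1)\le c'\bigl(|Q_i|+4d+2(j-i)-1\bigr).$$
Put $n_m=|Q_m|-2d$, so that $n_m>2d$ for $m<j$. The last inequality gives $\sum_{i<m<j}n_m\le c'(n_i+6d+1)$, and therefore
$$Z_i:=\sum_{i<m<j}n_m-6d^2+4d\le c'n_i.$$
For $1\le i<j$, it follows that $Z_{i-1}=Z_i+n_i\ge(1+1/c')Z_i$. Note that $1+1/c'\ge e^{1/d}$. Let $s=\lfloor4d\rfloor$. If $j<s$, then (\ref{eq-j}) holds. Otherwise $Z_{j-s}\ge2d(s-1)-6d^2+4d\ge2d^2$, and so $2d^2e^{(j-s)/d}\le Z_0\le d\ell$. This again gives (\ref{eq-j}).
\end{proof}

\begin{corollary}\label{cor-explicit}
Let $c,\eps>0$, $d=c+1+\eps$ and $t=\frac{d^3}{\eps}\bigl(12\log\frac d\eps+80\bigr)$. Every $(c,t)$-good triangulated disk is $(c+\eps)$-good.
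\end{corollary}
\begin{proof}
Put $c'=c+\eps$, $\lambda=d/\eps>1$, $p=d(3\log\lambda+20)$ and $\ell=(4\lambda-1)p$, so that $t=d(\ell+p)$. Since $\ell/(2d)\le2\lambda(3\log\lambda+20)\le40\lambda^{1.15}$, we have $12d+2d\log\frac{\ell}{2d}\le p$.

Suppose that some cycle is not $c'$-good. Choose such a cycle $K$ of least area and delete everything outside it. The size of $K$ exceeds $t$. Replacing an edge of $K$ by the other two sides of its triangle gives a closed walk that does not contain $K$, so $a(K)-1\le(2c'+1)(|K|+1)$ by (\ref{eq-walk}). By (\ref{eq-euler}), the size of $K$ is at most $d(|K|+2)$. Hence $|K|>\ell+p-2>\ell+1$.

Let $J$ and $Q$ be given by Lemma~\ref{lemma-cut}, so $|Q|\le p$. Both cycles of $K\cup Q$ containing $Q$ are $c'$-good. Thus $J\cup Q$ has size at most $d(\ell+p)=t$, and it is in fact $c$-good. Consequently,
\begin{align*}
\ins(K)&\le c(|J|+|Q|-1)+c'(|K|-|J|+|Q|-1)+|Q|-1\\
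&\le c'(|K|-1)-\eps\ell/2+(c+c'+1)p.
\end{align*}
As $\eps\ell/2=(2d-\eps/2)p\ge(c+c'+1)p$, the cycle $K$ is $c'$-good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-explicit}]
Combine Corollary~\ref{cor-explicit} with Lemma~\ref{lemma-red}.
\end{proof}

\section{The sharp upper bound}

We now turn to the upper bound in Theorem~\ref{thm-sharp}. In the four lemmas below, $0<\eta<1$ and $q\ge2$ are real numbers, and $H$ is a loopless triangulated disk with outer cycle $K$ such that
$$a(C)\le(1-\eta)q|C|\quad\text{for every cycle $C$ of $H$}.$$
For a walk $W$, let $\cost(W)=|W|-\omega(W)/q$. By (\ref{eq-walk}), every closed walk $W$ has cost at least $\eta|W|$. Hence the least cost $\vec\rho(u,v)$ of a walk from $u$ to $v$ is attained by a path, which we call \emph{cheapest}. Let
$$\rho(u,v)=\vec\rho(u,v)+\vec\rho(v,u)\qquad\text{and}\qquad h(v)=\min_{x\in V(K)}\rho(v,x).$$
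Then $\rho$ is a metric and $\rho\le2\dist$, where $\dist$ is the distance in $H$.

The key point is that the area of $\rho$-balls grows exponentially at rate $2/(q+1)$. For large $q$, this is about twice the rate that follows from $\rho\le2\dist$.

\begin{lemma}\label{lemma-growth}
Let $z\in V(H)$, and suppose there are at least $A>0$ triangles all of whose vertices $v$ satisfy $\rho(z,v)\le s$. Then
$$h(z)\le s+\frac{q+1}{2}\log\frac{a(K)}{A}.$$
\end{lemma}
\begin{proof}
Write $h=h(z)$; we can assume that $h>s$. For an edge $e$ directed from $u$ to $v$, put
$$\alpha(e)=\frac{\omega(e)}q+\vec\rho(z,v)-\vec\rho(z,u),\qquad
\beta(e)=\frac{\omega(e)}q+\vec\rho(u,z)-\vec\rho(v,z).$$
By the triangle inequality for $\vec\rho$, both functions are at most $1$. They are antisymmetric, so $|\alpha|,|\beta|\le1$. Each of them sums to $1/q$ counterclockwise around every triangle. Moreover, $\alpha(e)-\beta(e)=\varphi(v)-\varphi(u)$, where $\varphi=\rho(z,\cdot)$.

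Regard each triangle as an equilateral triangle of area $1$, let $\nu$ be the area form, and extend $\varphi$ affinely over each triangle. We extend $\alpha$ to a $1$-form on each triangle as follows. At a corner, it is the covector taking the values $\alpha(e)$ and $\alpha(f)$ on the two sides $e$ and $f$ leaving this corner, and in between we interpolate affinely. The restriction of this form to a side $e$ is constant with integral $\alpha(e)$. Thus adjacent triangles agree on their common side, and $\mathrm d\alpha=\nu/q$.

We claim that
\begin{equation}\label{eq-wedge}
|\mathrm d\varphi\wedge\alpha|\le\tfrac12(1+1/q)\,\nu.
\end{equation}
The coefficient of $\mathrm d\varphi\wedge\alpha$ is affine on each triangle, so it suffices to check this at a corner with sides $e$ and $f$. There $|\nu(e,f)|=2$ and
$$(\mathrm d\varphi\wedge\alpha)(e,f)=\alpha(e)\beta(f)-\alpha(f)\beta(e).$$
Considering the third side, we see that $|\alpha(e)-\alpha(f)|\le1+1/q$. Hence the point $(\alpha(e),\alpha(f))$ lies in the hexagon with vertices $\pm(1,1)$, $\pm(1,-1/q)$ and $\pm(1/q,-1)$, and so does $(\beta(e),\beta(f))$. The determinant of any two of these vertices has absolute value at most $1+1/q$, and (\ref{eq-wedge}) follows by bilinearity.

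Let $\gamma=2/(q+1)$, and let $U$ be the set where $s<\varphi<h$. Define a Lipschitz function $g$ to be $e^{-\gamma s}-e^{-\gamma h}$ where $\varphi\le s$, to be $e^{-\gamma\varphi}-e^{-\gamma h}$ on $U$, and to be $0$ where $\varphi\ge h$. Since $g$ vanishes on $K$, Stokes' theorem gives $\int g\,\mathrm d\alpha=-\int\mathrm dg\wedge\alpha$. By (\ref{eq-wedge}),
$$\int g\,\nu\le\frac{q+1}2\int_U\gamma e^{-\gamma\varphi}\,\nu=\int_Ue^{-\gamma\varphi}\,\nu.$$
The left-hand side is at least $Ae^{-\gamma s}+\int_Ue^{-\gamma\varphi}\,\nu-a(K)e^{-\gamma h}$. Hence $Ae^{-\gamma s}\le a(K)e^{-\gamma h}$, as required.
\end{proof}

The metric $\rho$ need not be additive along cheapest paths, but it is nearly so.

\begin{lemma}\label{lemma-add}
If $p$ lies on a cheapest path $P$ from $u$ to $v$, then
$$\rho(u,p)+\rho(p,v)\le\rho(u,v)+\frac2\eta\sqrt{2q\rho(u,v)}.$$
\end{lemma}
\begin{proof}
Let $P'$ be a cheapest path from $v$ to $u$, and let $s$ be the distance from $p$ to $P'$. Traversing a shortest path from $p$ to $P'$ once in each direction, we split the closed walk $PP'$ into a closed walk through $u$ and $p$ and one through $p$ and $v$. Hence $\rho(u,p)+\rho(p,v)\le\rho(u,v)+2s$, and it remains to bound $s$.

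Suppose that $s>0$. Follow $P$ from $p$ in both directions until it first meets $P'$. Together with a subpath of $P'$, this gives a cycle $C$ with $|C|\le\rho(u,v)/\eta$. Let $H'$ be the triangulated disk bounded by $C$. For $0<i<s$, fact (S1) gives a path $S$ in $H'$, all of whose vertices are at distance $i$ from $p$ in $H$, leading from a vertex of $P$ before $p$ to a vertex of $P$ after $p$. The subpath $P_0$ of $P$ with the same ends is cheapest and has length at least $2i$. Writing $S^{-1}$ for the reverse of $S$, we get
$$2\eta i\le\cost(P_0S^{-1})\le\cost(S)+\cost(S^{-1})=2|S|.$$
Thus $H'$ has at least $\sum_{i=0}^{s-1}(\eta i+1)\ge\eta s^2/2$ vertices. By (\ref{eq-euler}), it has $(a(C)+|C|+2)/2\le q|C|$ vertices. Hence $s^2\le2q\rho(u,v)/\eta^2$.
\end{proof}

We want to apply Lemma~\ref{lemma-growth} with $s$ of order $q$ and $A$ of order $q^2$, which may be impossible deep inside a short cycle. Fix a positive integer $m$. A vertex is \emph{hidden} if it lies inside a cycle of length at most $m$ and at distance more than $m$ from that cycle. All other vertices, including those of $K$, are \emph{exposed}.

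\begin{lemma}\label{lemma-exposed}
Every exposed vertex $z$ satisfies
$$h(z)\le6m+\frac{q+1}2\max\Bigl(0,\log\frac{3a(K)}{m^2}\Bigr).$$
Furthermore, there is a map $\pi$ from $V(H)$ to the exposed vertices, fixing the exposed vertices, such that
\begin{itemize}
\item[\rm(a)] $\dist(\pi(u),\pi(v))\le2m$ for every edge $uv$, and
\item[\rm(b)] each vertex $v$ is joined to $\pi(v)$ by a path $Z_v$ such that every path from a vertex of $Z_v$ to $K$ passes within distance $m$ of $\pi(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\dist(z,K)\le2m$, then $h(z)\le4m$. Otherwise, for $m<i\le2m$, fact (S2) gives a cycle around $z$ consisting of vertices at distance $i$ from $z$. As $z$ is exposed, each of these cycles is longer than $m$. Their vertices are incident with at least $m^2/3$ triangles, and Lemma~\ref{lemma-growth} applies with $s=6m$.

Let $U$ be a component of the subgraph induced by the hidden vertices, and let $u\in U$. Among the cycles of length at most $m$ with $u$ inside, choose a cycle $C$ of largest area. If a vertex of $C$ were hidden because of a cycle $C'$, then all of $C$ would lie strictly inside $C'$, contrary to this choice. Hence all vertices of $C$ are exposed, and $U$ lies inside $C$. Let $\pi$ map all of $U$ to one vertex of $C$. An exposed neighbor of $U$ lies on or inside $C$, and thus within distance $m$ of $C$. This gives (a). For (b), choose $Z_v$ in the closed disk bounded by $C$ if $v\in U$, and let $Z_v$ be trivial if $v$ is exposed.
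\end{proof}

Let $k$ be an upper bound for $h$ on the exposed vertices, and put
$$\sigma_0=\frac8\eta\sqrt{qk}+12m,\qquad K_\sigma(z)=\{x\in V(K):\rho(z,x)\le h(z)+\sigma\}.$$
The following lemma will let us locate a branching point by binary search.

\begin{lemma}\label{lemma-three}
Let $z$ be exposed, let $0\le\sigma\le k$, and let $J$ be a subpath of $K$ with both ends in $K_\sigma(z)$. Let $J_1,J_2,J_3$ be consecutive subpaths of $J$ partitioning $V(J)$. Then there is an exposed vertex $z'$ such that $K_{\sigma+\sigma_0}(z')$ meets each of $J_1$, $J_2$ and $J_3$.
\end{lemma}
\begin{proof}
For $i\in\{1,3\}$, let $x_i$ be the end of $J$ in $J_i$, and let $P_i$ be a cheapest path from $z$ to $x_i$. Put $\sigma_1=\sigma+\sigma_0-8m$. We say that a vertex $v$ \emph{admits} the label $i\in\{1,2,3\}$ if $K_{\sigma_1}(\pi(v))$ meets $J_i$. Every vertex of $J_i$ admits $i$.

For a vertex $v$, write $v'=\pi(v)$, choose $y\in K_0(v')$, and let $P$ be a cheapest path from $v'$ to $y$. Suppose that $\dist(p,p')\le m$ for some $p\in V(P)$ and $p'\in V(P_i)$, where $i\in\{1,3\}$. By the triangle inequality and Lemma~\ref{lemma-add},
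\begin{align*}
\rho(v',x_i)+\rho(z,y)&\le\rho(v',p)+\rho(p,y)+\rho(z,p')+\rho(p',x_i)+4m\\
&\le h(v')+h(z)+\sigma+\tfrac8\eta\sqrt{qk}+4m.
\end{align*}
Since $\rho(z,y)\ge h(z)$, we conclude that $x_i\in K_{\sigma_1}(v')$, so $v$ admits $i$. By Lemma~\ref{lemma-exposed}(b), this applies whenever $Z_v\cup P$ meets $P_i$. In particular, every vertex of $P_i$ admits $i$.

Let $\Omega$ be the union of the connected plane graph $J\cup P_1\cup P_3$ and its bounded faces. Every vertex $v\in\Omega$ admits a label. Indeed, this is clear if $y\in V(J)$. Otherwise $Z_v\cup P$ joins $v$ to $K-V(J)$, and so it meets $P_1\cup P_3$ by planarity.

The closed walk $P_1JP_3^{-1}$ consists of three consecutive segments whose vertices admit the labels $1$, $2$ and $3$, respectively. It is contractible in the simply connected complex $\Omega$. Take a simplicial null-homotopy, label its boundary by the three segments, and give each of its other vertices a label admitted by its image. Sperner's lemma yields pairwise equal or adjacent vertices $v_1,v_2,v_3$ such that $v_i$ admits $i$. Let $z'=\pi(v_1)$. By Lemma~\ref{lemma-exposed}(a), we have $\rho(z',\pi(v_i))\le4m$, and hence $K_{\sigma_1}(\pi(v_i))\subseteq K_{\sigma_1+8m}(z')$ for each $i$.
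\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-sharp}]
Fix $\eta\in(0,1/2)$ and write $\xi=c/\eps$. Asymptotic notation refers to $\min(c,\xi)\to\infty$ with $\eta$ fixed. Let
$$L=\frac{3c\xi\log\xi}{(1-\eta)^4},\qquad M=\frac{16}\eta,\qquad c_1=c+5\eps,\qquad t=(c_1+1)L.$$
Since $\eta$ is arbitrary, by Lemma~\ref{lemma-red} it suffices to show that, for large $c$ and $\xi$, every $(c,t)$-good triangulated disk $H$ is $(c+\eps)$-good.

The bound of Corollary~\ref{cor-explicit} for the parameters $c$ and $5\eps$ is $(\frac{12}5+o(1))c^2\xi\log\xi\le t$, so $H$ is $c_1$-good. Hence all cycles of length at most $L$ have size at most $t$ and are $c$-good. We claim that
\begin{equation}\label{eq-claim}
a(C)\le\bigl(2c+1+(2-\eta)\eps\bigr)|C|\quad\text{for all cycles $C$ with $|C|\le ML$}.
\end{equation}

Let us first see that this suffices. Put $c_2=c+(1-\eta/4)\eps$. If $L<|C|\le ML$, then (\ref{eq-euler}) and (\ref{eq-claim}) give $\ins(C)\le(c_2-\eta\eps/4)|C|+1\le c_2(|C|-1)$, because $\eps L/c\to\infty$. If $|C|>ML$ and $C$ has size at most $cML$, then $\ins(C)\le(c-1)|C|\le c(|C|-1)$. Thus $H$ is $(c_2,cML)$-good. The bound of Corollary~\ref{cor-explicit} for the parameters $c_2$ and $\eta\eps/4$ is $(48/\eta+o(1))c^2\xi\log\xi\le cML$, and so $H$ is $(c+\eps)$-good.

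To prove (\ref{eq-claim}), choose a cycle $K$ of length at most $ML$ maximizing $\mu=a(K)/|K|$, and delete everything outside $K$. We can assume that $\mu>2c+1$, and thus $|K|>L$. The preceding lemmas apply with $q=(2c_1+1)/(1-\eta)\ge\mu$ and $m=\lceil c\rceil$. Since $a(K)=O(c^2\xi\log\xi)$, Lemma~\ref{lemma-exposed} allows us to take
$$k=(1+o(1))\frac{c\log\xi}{1-\eta},\qquad\text{and then}\qquad\sigma_0=O\bigl(c\sqrt{\log\xi}\bigr)=o(k).$$

Let $\ell=\lceil(1-\eta)L\rceil$ and $\ell'=(1-\eta/2)L$. We maintain a counterclockwise subpath $J$ of $K$ with $|J|>\ell'$, an exposed vertex $z$, and a number $\sigma$ such that both ends of $J$ lie in $K_\sigma(z)$. Initially, $J$ is $K$ with one edge removed, $z$ is an end of $J$, and $\sigma=2$. In each step, apply Lemma~\ref{lemma-three} with $J_2$ consisting of $\ell$ vertices and with the lengths of $J_1$ and $J_3$ differing by at most one. After updating $z$ and $\sigma$, we have vertices $x_i\in V(J_i)\cap K_\sigma(z)$ for $i=1,2,3$. The subpaths of $J$ from $x_1$ to $x_2$ and from $x_2$ to $x_3$ have total length greater than $\ell$, and each has length at most $(|J|+\ell)/2$. If one of them is longer than $\ell'$, it becomes the new path $J$; otherwise we stop. Each step at least halves $|J|-\ell$, which stays between $\ell'-\ell$ and $ML$. Hence there are $O(1)$ steps, and $\sigma=o(k)$ throughout.

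Consider the final $z,x_1,x_2,x_3$. Let $R_i$ be the closed walk formed by cheapest paths from $z$ to $x_i$ and back. Then $\cost(R_i)\le k+\sigma$ and $|R_i|\le(k+\sigma)/\eta=o(L)$. With indices modulo $3$, let $W_i$ be the closed walk that follows $R_i$ from $z$ to $x_i$, then $K$ counterclockwise to $x_{i+1}$, and then $R_{i+1}$ back to $z$. Since $\mu|K|=a(K)$,
$$\sum_{i=1}^3\bigl(\mu|W_i|-\omega(W_i)\bigr)=\sum_{i=1}^3\bigl(\mu|R_i|-\omega(R_i)\bigr)\le3q(k+\sigma).$$
We have $|W_1|,|W_2|\le\ell'+o(L)\le L$ and $|W_3|\le|K|-\ell+o(L)\le ML$. By (\ref{eq-walk}), $\omega(W_i)\le(2c+1)|W_i|$ for $i=1,2$, and $\omega(W_3)\le\mu|W_3|$. As $|W_1|+|W_2|\ge\ell$, we obtain
$$\mu-2c-1\le\frac{3q(k+\sigma)}{\ell}=(2+o(1))(1-\eta)\eps,$$
which implies (\ref{eq-claim}).
\end{proof}

\section{Lower bounds}

Let $G$ be drawn in a closed disk, and call a vertex \emph{inner} if it is not on the boundary. For a set $S$ of vertices, let $N(S)$ be the set of vertices outside $S$ with a neighbor in $S$. If $\Delta$ is a $G$-disk and $S=V(G)\cap\Delta$, then all vertices of $S$ are inner and $\partial_G\Delta\ge\max(1,|N(S)|)$. Hence $G$ satisfies (\ref{eq-hyp}) up to size $t$ provided that
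\begin{equation}\label{eq-exp}
|S|\le c(|N(S)|-1)
\end{equation}
for every non-empty set $S$ of at most $t$ inner vertices.

Our examples consist of concentric cycles around a comb, and we verify (\ref{eq-exp}) using a flow. The tip of each tooth and each link of the spine carry a surplus of vertices, and together these surpluses violate hyperbolicity. The teeth are so long that a small set contains at most one of them, and such a set has to cut the comb often enough to pay for the surplus it collects.

\begin{lemma}\label{lemma-comb}
For all $\eta,\delta\in(0,1)$ there exists $\zeta>0$ with the following property. Let $c,\eps>0$ and $\xi=c/\eps$. Let $w_0,\ldots,w_r$ be positive integers, and put $s_j=w_0+\cdots+w_j$. Suppose that
$$s_j\le(1-\eta)c\,w_{j+1}\quad\text{for $0\le j<r$},\qquad\text{and}\qquad c\le s_r\le\zeta c\xi.$$
Call an index $j<r$ \emph{flat} if $w_{j+1}=w_j$, and let
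$$k=\frac{\eta c(r+1)}4+\sum_{j\text{ flat}}\frac{s_j}{w_j}.$$
Then $T(c,\eps)\ge(3-\delta)k\xi$.
\end{lemma}
\begin{proof}
Choose an integer $R\ge3$ with $3(R-2)/(R+2)\ge3-\delta$, and let
$$\zeta=\frac{3\eta}{16(R+2)(2R+1)},\qquad M_0=\frac{3k\xi}{4(R+2)s_r},\qquad M=\lceil M_0\rceil.$$
Then $M_0\ge4(2R+1)k/(\eta c)\ge2R+1$, and so $(R+1)M<(R+2)M_0$. Thus
\begin{equation}\label{eq-M}
\frac{\eta c}4\ge\frac{(2R+1)k}M\qquad\text{and}\qquad\frac{3k}{4(R+1)Ms_r}>\frac\eps c.
\end{equation}
Let $t=4(R-2)Ms_r\ge(3-\delta)k\xi$. We construct a graph $G$ that satisfies (\ref{eq-exp}) whenever $|S|<t$, but is not hyperbolic with Cheeger constant $c+\eps$. This shows that $T(c,\eps)\ge t$.

\smallskip
\emph{The comb.} Let $n$ be large. The plane tree $Y$ has \emph{junctions} $z_1,\ldots,z_n$. Consecutive junctions are joined by paths of length $M$, the \emph{inner links}. At each of $z_1$ and $z_n$ we attach a path of length $2RM$, an \emph{end link}. At every junction we attach a path of length $RM$, its \emph{tooth}. Each of the $M$ edges of a tooth farthest from its junction gets \emph{charge} $k/M$, each edge of an inner link gets charge $k/(2M)$, and the other edges are uncharged.

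\smallskip
\emph{The graph.} Take concentric cycles $L_0,\ldots,L_r$, with $L_0$ innermost, where $L_j$ has $2|E(Y)|w_j$ vertices. Divide each $L_j$ into consecutive blocks of $w_j$ vertices, one for each step of the facial walk of $Y$. The $r+1$ blocks of one step form a \emph{cell}, and the two cells of an edge of $Y$ form its \emph{section}. Each section has $2s_r$ vertices. In each section, join the two blocks of $L_0$ by a chord inside $L_0$, unless they are already adjacent. These chords do not cross. Spread the charge of each edge of $Y$ evenly over the vertices of $L_r$ in its section, and write $\chi(S)$ for the total charge of a set $S$ of vertices.

The remaining edges are directed outwards and carry a flow. If $j$ is flat, join the $i$-th vertex of $L_j$ to the $i$-th and $(i+1)$-th vertices of $L_{j+1}$, and send $s_j/(2w_j)$ along each of these edges. If $j<r$ is not flat, represent $L_j$ and $L_{j+1}$ by partitions of one circle into arcs of length $1/w_j$ and $1/w_{j+1}$, so that each cell occupies the same unit arc in both. Join two vertices if their arcs overlap in length $x>0$, and send $s_jx$ along this edge. In both cases, each vertex of $L_j$ sends $s_j/w_j$, and each vertex of $L_{j+1}$ receives $s_j/w_{j+1}\le(1-\eta)c$.

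Finally, represent the vertices $v$ of $L_r$ by consecutive intervals of length $s_r/w_r-\chi(v)$, which is positive since $k/M\le c\le s_r$. Cut the union of these intervals into the least possible number $b$ of intervals of length at most $c$. Place a vertex for each of them on the boundary of the disk, join the vertices whose intervals overlap, and send flow equal to the length of the overlap. This completes the plane graph $G$. Every section induces a connected subgraph, every boundary vertex receives at most $c$, and every inner vertex $v$ has net outflow $1-\chi(v)$.

Let $I$ be the number of inner vertices and $X$ the total charge. As $n\to\infty$, the ratio $X/I$ tends to $3k/(4(R+1)Ms_r)$, so $X>\eps I/c$ for large $n$ by (\ref{eq-M}). Since $c(b-1)<I-X$, we get $I>c(b-1)+\eps I/c>(c+\eps)(b-1)$. Hence $G$ is not hyperbolic with Cheeger constant $c+\eps$. We also take $n$ so large that each $L_j$ has more than $t$ vertices.

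\smallskip
\emph{Small sets.} Let $S$ be a non-empty set of fewer than $t$ inner vertices, and let $N=N(S)$. Write $f(A,B)$ for the total flow on the edges directed from $A$ to $B$. Since $|S|-\chi(S)=f(S,N)-f(N,S)$, inequality (\ref{eq-exp}) is equivalent to
\begin{equation}\label{eq-phi}
\Phi:=\sum_{v\in N}\bigl(c-f(S,v)\bigr)+f(N,S)\ge c+\chi(S).
\end{equation}
Let $\nu$ be the number of inner vertices in $N$. Looking at a cycle $L_j$ that meets $S$, we see that $\nu\ge2$. Some inner vertex $v^*\in N$ satisfies $f(S,v^*)=0$: if $j$ is the least index such that $L_j$ meets $S$, take $v^*$ in $L_0$ when $j=0$ and in $L_{j-1}$ otherwise. Call a directed edge \emph{wasted} if its tail is outside $S$ and its head is in $(S\cup N)\setminus\{v^*\}$, and let $W$ be the total flow on the wasted edges. The bounds on the flow received by each vertex give
\begin{equation}\label{eq-waste}
\Phi\ge c+\eta c(\nu-1)+W\ge c+\eta c\nu/2+W.
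\end{equation}

Call an edge of $Y$ \emph{full} if its section is contained in $S$, \emph{empty} if its section is disjoint from $S$, and \emph{mixed} otherwise. There are fewer than $2(R-2)M$ full edges, so their total charge $\chi_0$ is at most $2Rk$. Let $\mu$ be the number of mixed edges. Since sections are connected, $\nu\ge\mu$. Also $\chi(S)\le\chi_0+\mu k/M$. If $\mu\ge M$, then $\chi(S)\le(2R+1)\mu k/M\le\eta c\nu/4$ by (\ref{eq-M}), and (\ref{eq-phi}) follows.

Suppose therefore that $\mu<M$, and contract the mixed edges of $Y$. Every link and every tooth keeps at least one edge. A \emph{break} is a vertex of the resulting tree incident with both a full and an empty edge. Let $\beta$ be the number of breaks. We will show that
\begin{equation}\label{eq-breaks}
\nu\ge\beta(r+1),\qquad W\ge\beta\sum_{j\text{ flat}}\frac{s_j}{w_j},\qquad\text{and}\qquad\chi_0\le\beta k.
\end{equation}
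Together with (\ref{eq-M}), (\ref{eq-waste}) and $\nu\ge\mu$, this gives $\Phi\ge c+\eta c\mu/4+\beta k\ge c+\chi(S)$, as required.

\smallskip
\emph{The cost of the breaks.} For the first two inequalities in (\ref{eq-breaks}), we can assume that $\beta>0$. Then $S$ meets $L_0$, so $v^*\in V(L_0)$ and no directed edge enters $v^*$. The contracted tree has maximum degree three, and thus its facial walk passes from a full edge to an empty edge exactly $\beta$ times. Hence each $L_j-S$ has at least $\beta$ components, and each of them contains a vertex of $N$. This proves the first inequality.

If $j$ is flat, the edges between $L_j$ and $L_{j+1}$ form a cycle $Z$, and each cell meets $Z$ in a path with at least two vertices. So $Z-S$ has at least $\beta$ components that are paths with at least two vertices. Consider an end $v$ of such a path. If $v\in V(L_j)$, the edge of $Z$ from $v$ to $S$ is wasted. If $v\in V(L_{j+1})$, the edge of the path entering $v$ is wasted. We obtain $2\beta$ distinct wasted edges, each with flow $s_j/(2w_j)$. This proves the second inequality.

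\smallskip
\emph{The number of breaks.} Call a tooth \emph{heavy} if none of its uncharged edges is empty. A heavy tooth has more than $(R-2)M$ full edges, so there is at most one. Let $z$ be its junction, or any junction if no tooth is heavy. The \emph{gap} of a tooth not attached at $z$ is its empty edge closest to the junction; this edge is uncharged. Consider the following paths in the contracted tree:
\begin{itemize}
\item each end link containing a full edge;
\item each inner link containing a full edge, traversed away from $z$ and continued along the next tooth up to and including its gap;
\item for each tooth not attached at $z$ that contains a full charged edge, its part from the gap (inclusive) to the tip.
\end{itemize}
Each of these paths contains both a full and an empty edge; for end links, this holds because fewer than $2RM$ edges are full or mixed. Hence each has a break as an internal vertex. The paths have no common internal vertices, and none of their internal vertices is $z$ or lies on the tooth at $z$.

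Let every break pay $k$. The breaks found so far pay for the charge of all full edges outside the tooth at $z$, and leave at least $k/2$ to spare for each link containing a full edge. Suppose that the tooth at $z$, whose total charge is $k$, contains a full edge. If there is a break on this tooth or at $z$, then this break pays for it. Otherwise all three edges at $z$ are full, and the two links at $z$ provide $k/2$ each. Hence $\chi_0\le\beta k$.
\end{proof}

It remains to choose the widths.

\begin{corollary}\label{cor-lower}
Let $\xi=c/\eps$.
\begin{itemize}
\item[\rm(a)] If $c\ge c_0>0$ and $\xi$ is sufficiently large in terms of $c_0$, then $T(c,\eps)\ge\frac1{50}c^2\xi\log\xi$.
\item[\rm(b)] As $\min(c,\xi)\to\infty$, we have $T(c,\eps)\ge(3-o(1))c^2\xi\log\xi$.
\end{itemize}
\end{corollary}
\begin{proof}
Fix $\eta\in(0,1/4]$ and let $\delta=\eta$. Put $c_1=(1-3\eta)c$, $r=\lfloor(1-\eta)c_1\log\xi\rfloor$ and $w_0=\lceil c/\eta\rceil$. Given $w_0,\ldots,w_j$, let $y_j=s_j/((1-\eta)c)$, and let $w_{j+1}$ be the least number of the form $\lceil(1+\eta)^i\rceil$, with $i\in\mathbb N$, that is at least $y_j$. Since $y_j\ge1/\eta$,
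$$w_{j+1}\le(1+\eta)y_j+1\le(1+2\eta)y_j\le s_j/c_1.$$
Hence $c\le s_r\le w_0(1+1/c_1)^r\le w_0\xi^{1-\eta}$. Thus Lemma~\ref{lemma-comb} applies when $c\ge c_0$ and $\xi$ is large in terms of $c_0$ and $\eta$.

For (a), take $\eta=1/4$. Then $k\ge c(r+1)/16\ge\frac3{256}c^2\log\xi$ and $T(c,\eps)\ge2k\xi$.

For (b), note that $w_1\le\cdots\le w_r\le s_r/c_1=O(\xi)$. This sequence therefore takes $O(\log\xi)$ distinct values, where the implicit constant depends only on $\eta$. So all but $O(\log\xi)=o(r)$ indices are flat. A flat index $j$ satisfies $s_j/w_j=s_j/w_{j+1}\ge c_1$, and hence $k\ge(1-o(1))c_1r$. Consequently,
$$T(c,\eps)\ge\bigl((3-\eta)(1-\eta)(1-3\eta)^2-o(1)\bigr)c^2\xi\log\xi.$$
As $\eta$ can be arbitrarily small, (b) follows.
\end{proof}

Part (b) completes the proof of Theorem~\ref{thm-sharp}.

\begin{proof}[Proof of Theorem~\ref{thm-order}]
For $\eps\le c$, the upper bound follows from Theorem~\ref{thm-explicit}. For $\eps>c$, we have $T(c,\eps)\le T(c,c)=O(c^2)$.

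For large $c/\eps$, the lower bound is Corollary~\ref{cor-lower}(a). For the remaining values, it suffices to show that $T(c,\eps)>c^2$. Draw a square grid in a disk, with the vertices of its outer cycle on the boundary. A non-empty set $S$ of inner vertices meets at least $\sqrt{|S|}$ rows or at least $\sqrt{|S|}$ columns, and each of them contains two vertices of $N(S)$. Hence $|N(S)|-1\ge\sqrt{|S|}$, and (\ref{eq-exp}) holds when $|S|\le c^2$. On the other hand, a sufficiently large grid is not hyperbolic with Cheeger constant $c+\eps$.
\end{proof}

\section{Further Remarks: Small Constants and Special Classes}

For $c=\eps=5$, Dvo\v{r}\'ak and Postle~\cite{DP} extract from their proof a threshold of about $90\,000$ vertices. Theorem~\ref{thm-explicit} gives $T(5,5)<24\,000$, which is still far too large for an exhaustive search. By Theorem~\ref{thm-order}, no argument valid for all classes can improve the order of our bound. However, the graphs of Lemma~\ref{lemma-comb} were not designed to be critical for a coloring problem, and smaller disks may well suffice for a particular class of critical graphs.

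Our results do not determine the leading constant of $T(c,\eps)$ when $c$ is fixed and $\eps\to0$, or when $c/\eps$ is fixed and $c\to\infty$. They also do not give the order of $T(c,\eps)$ uniformly as $c\to0$.

\end{document}
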